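\documentclass[aps,prl,reprint,10pt]{revtex4-2}

\usepackage{amsmath,amssymb}

\newcommand{\sm}{SM}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{How much irreversibility can survive coarse-graining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Living systems break time-reversal symmetry in microscopic transitions, yet they are described with far fewer states than they possess. How much irreversibility can such a description retain? Here, we show that the answer is set by a coding problem. For large disordered networks in which each state has many neighbors $d$, we prove that the maximum irreversibility of $K$ macrostates is given by a rate-distortion function at rate $2\ln K/d$, and we give a polynomial-time procedure that attains it. For Gaussian disorder near equilibrium, the retained fraction is $1-K^{-4/d}$. For networks of any size and connectivity with affinities in a fixed range, we determine the worst-case retained fraction up to constant factors. By contrast, greedy merging of states can lose almost everything in systems where three macrostates lose almost nothing. These results give matching guarantees and limits for the compression of nonequilibrium dynamics.
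\end{abstract}

\maketitle

\emph{Introduction}---Cells, tissues, and brains consume free energy, and their dynamics therefore look different when played forward and backward~\cite{Gnesotto,Lynn2022}. This irreversibility originates in transitions among a vast number of microscopic states. Practical descriptions lump these states together, which can only lower the irreversibility visible in the transitions~\cite{Esposito}. Under fixed blocking rules, the decrease often follows a power law in the block size~\cite{YuZhangTu,Cocconi}.

Yu, Leighton, and Lynn proposed instead to choose the lumping that keeps the most irreversibility~\cite{YLL}. By repeatedly merging the least costly pair of states, they obtained compact descriptions of motors, oscillators, and neural recordings. Their work leaves open when a good description exists and how close greedy merging comes to the best one. Related approaches do not settle either question. They optimize other objectives, such as predictability~\cite{Geiger} or cyclic flow~\cite{Beckenbach}, or they change how transitions are counted~\cite{Rengifo}. Guarantees for quantizing divergences~\cite{Bhatt,Pensia} allow every outcome to be binned freely. In the present problem the outcomes are transitions, while only states can be binned.

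Here, we treat the macrostate labels as a code from which the driving forces on the transitions are reconstructed. This yields a procedure with a guarantee on every network, the exact optimum for disordered networks of high connectivity, and matching worst-case bounds at any connectivity. We also prove that greedy merging can miss the optimum by a diverging factor. All results are analytical, with complete proofs in the Supplemental Material (\sm) below.

\emph{Irreversibility as a coding problem}---Consider $N$ states with balanced steady-state fluxes, $\sum_jJ_{ij}=\sum_jJ_{ji}$. For each pair of states, either both fluxes vanish or both are positive, in which case the pair forms an edge. An edge has affinity $a_{ij}=\ln(J_{ij}/J_{ji})$, traffic $t_{ij}=J_{ij}+J_{ji}$, and irreversibility
\begin{equation}
\hat\sigma(J_{ij},J_{ji})=(J_{ij}-J_{ji})\,a_{ij}.
\end{equation}
We write $E$ for the number of edges, $T$ for their total traffic, and $\sigma$ for their total irreversibility. State $i$ has $d_i\le d$ neighbors, and $|a_{ij}|\le A$ throughout.

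A coarse-graining (CG) $c$ assigns each state to one of at most $K$ macrostates. Summing the fluxes between macrostates and adding up $\hat\sigma$ gives the local irreversibility $\sigma[c]$~\cite{Lynn2022,YLL}. The optimum sought in Ref.~\cite{YLL} is $\sigma_K=\max_c\sigma[c]$.

To study it, we score a guess $s$ for the affinity of an edge by
\begin{equation}
g_{ij}(s)=J_{ij}(1+s-e^{-s})+J_{ji}(1-s-e^{s}).
\label{eq:g}
\end{equation}
This objective was introduced to learn entropy production from trajectories~\cite{Kim}. It is concave, vanishes at $s=0$, and reaches its maximum $\hat\sigma$ at $s=a_{ij}$. Because it is linear in the fluxes,
\begin{equation}
\sigma[c]=\max_F\sum_{\text{edges }ij}g_{ij}\big(F_{c(i)c(j)}\big),
\label{eq:var}
\end{equation}
where $F$ ranges over antisymmetric $K\times K$ tables. A good CG is thus one in which the affinity of an edge can be looked up from the labels at its two ends. The labels hold $N\ln K$ nats, shared among as many as $Nd/2$ edges, which suggests an information rate per edge of
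\begin{equation}
R=\frac{2\ln K}{d}.
\end{equation}

What can this information buy? Let $X=(X_+,X_-)$ be a random pair of forward and backward fluxes with distribution $\mu$. We define
\begin{equation}
S_\mu(R)=\sup_{I(X;U)\le R}\Big\langle\hat\sigma\big(\avg{X_+|U},\avg{X_-|U}\big)\Big\rangle,
\label{eq:S}
\end{equation}
where $U$ is any noisy summary of $X$ and $I$ is the mutual information. This is a rate-distortion function~\cite{Shannon,Cover}, similar in form to the information bottleneck~\cite{Tishby}. It concerns a single edge, and it is bounded by the mean irreversibility $S_\mu(\infty)=\avg{\hat\sigma(X)}$.

\emph{Codebook coarse-graining}---The obstacle to reaching Eq.~(\ref{eq:S}) is that each label is shared by many edges, so choices at neighboring states are coupled. The following procedure, defined for $K\ge d^2+1$, removes this coupling.

(i) Give each state a color $r_i$ that differs from all colors within two steps. A single pass does this with $d^2+1$ colors.

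(ii) For each pair of colors, toss a fair coin to decide which of the two \emph{owns} the edges between them.

(iii) Draw $M=\lfloor K/(d^2+1)\rfloor$ independent codewords $Z_w$. Each assigns to every color a value from a grid of $n=\lceil d^{1/4}\rceil+1$ equally spaced points spanning $[-A,A]$. To draw a codeword, pick a distribution on the grid uniformly at random, then sample the entries independently from it.

(iv) Let each state $i$ select the codeword $w_i$ that maximizes $\sum_j g_{ij}(Z_w(r_j))$ over the edges it owns. Its macrostate is $(r_i,w_i)$.

The procedure takes $O(Nd^2+NK)$ operations and needs only the fluxes. Colors have served as addresses in lossless labelings of edge-colored graphs~\cite{Alon,GG}, and mixture codebooks are known from universal compression~\cite{Kontoyiannis}. Together they give a guarantee in terms of $\mu_i$, the empirical distribution of $(J_{ij},J_{ji})$ over the neighbors of $i$.

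\textbf{Result 1.} Fix $A$ and $R_0>0$. For every network and every $K\ge d^2+1$ with $R\ge R_0$, the codebook CG satisfies
\begin{equation}
\avg{\sigma[c]}\ge\frac12\sum_i d_i\,S_{\mu_i}(R)-C\,d^{-1/4}\,T,
\label{eq:achieve}
\end{equation}
where the average is over the random choices and $C$ depends only on $A$ and $R_0$.

The bound is uniform in the number of states, the topology, and the distribution of traffic.

\emph{Disordered networks}---Can any CG do better? Take a graph in which every state has $d$ neighbors. Draw the fluxes on each edge independently from a distribution $\mu$ that is symmetric under $X_+\leftrightarrow X_-$ and has compact support in $(0,\infty)^2$. To obtain a steady state, we cancel the gradient part of the net currents by adding a fraction $O(d^{-1/2})$ of extra traffic (see \sm).

\textbf{Result 2.} Along any sequence of such graphs with $d\to\infty$, $2\ln K/d\to R\in(0,\infty)$, and $K^2/E\to0$,
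\begin{equation}
\frac{\avg{\sigma_K}}{E}\to S_\mu(R),\qquad \frac{\avg{\sigma}}{E}\to S_\mu(\infty),
\label{eq:exact}
\end{equation}
and the codebook CG attains the same limit as $\sigma_K$. If instead $K^2/E\to\infty$, then $\sigma_K/\sigma\to1$.

The maximization over all partitions therefore reduces to the single-edge problem in Eq.~(\ref{eq:S}), whatever the graph, and the codebook CG is asymptotically a global optimum. The first regime requires $N$ to be exponentially large in $d$, as it is for the joint states of many interacting units.

Near equilibrium, the answer takes a closed form. If all edges carry equal traffic, Result 1 gives, for any pattern of currents,
\begin{equation}
\avg{\sigma[c]}\ge\kappa\,\big(1-K^{-4/d}\big)\,\sigma-C\,d^{-1/4}\,T,
\label{eq:neq}
\end{equation}
with $\kappa=(2/A)\tanh(A/2)=1-O(A^2)$. Weak Gaussian disorder saturates this bound (see \sm). Taking $d\to\infty$ first and then the limit of weak disorder,
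\begin{equation}
\avg{\sigma_K}/\avg{\sigma}\to 1-e^{-2R}=1-K^{-4/d}.
\label{eq:gauss}
\end{equation}

As an example, consider $d$ binary units that flip one at a time, so that $N=2^d$, and let $K=\lfloor N^\gamma\rfloor$. For weak Gaussian disorder, the optimal retained fraction tends to
\begin{equation}
\begin{cases}1-16^{-\gamma}, & 0<\gamma\le 1/2,\\ 1, & \gamma>1/2.\end{cases}
\end{equation}
Keeping half of the irreversibility takes $N^{1/4+o(1)}$ macrostates. At $\gamma=1/2$, the fraction jumps from $3/4$ to $1$. Beyond this point there are more pairs of macrostates than edges, and the table $F$ can list nearly every edge separately.

\emph{Networks of any connectivity}---Chemical lattices have small $d$, while networks of neurons can have $d$ comparable to $N$. To cover both, consider all networks with at most $N$ states, at most $d$ neighbors per state, and $\sigma>0$, whose nonzero affinities have magnitudes in $[A_0,A]$ with $A_0>0$. The traffic is arbitrary. Let $\rho_N$ be the infimum of $\sigma_K/\sigma$ over this class, and let $L=1+\log_2(A/A_0)$.

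\textbf{Result 3.} For all $K\ge3$ and $2\le d<N$,
\begin{equation}
\frac{\min\{1,x\}}{330\,L}\le\rho_N\le192\,x,\qquad x=\frac{N\ln K+K^2}{Nd}.
\label{eq:coarse}
\end{equation}
Moreover, with $\rho_\infty=\lim_{N\to\infty}\rho_N$,
\begin{equation}
C_0\,K^{-4/d}\le1-\rho_\infty\le C_1(1+A)L^2\,K^{-4/d},
\label{eq:fine}
\end{equation}
where $C_1$ is universal and $C_0=(A-A_0)^2/[40\pi eA\sinh(A/2)]$. Both guarantees are met on average by randomized procedures that run in time polynomial in $N$ and $K$.

For a fixed range of affinities, the bounds match up to constant factors. In Eq.~(\ref{eq:coarse}), $N\ln K$ measures the information in the labels and $K^2$ the size of the table. Three macrostates always retain a fraction of order $1/d$, however large the system. By Eq.~(\ref{eq:fine}), losing at most a fraction $\epsilon$ takes at most $(C'/\epsilon)^{d/4}$ macrostates, with $C'$ independent of $N$ and $d$, and the exponent $d/4$ cannot be improved. The construction behind Eq.~(\ref{eq:fine}) adapts the lossless labelings of Refs.~\cite{GG,Guspiel} to rounded affinities.

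\emph{Driven ring}---Greedy merging has no comparable guarantee. A uniformly driven ring whose length is divisible by three is compressed without loss by labeling its states $1,2,3,1,2,3,\dots$. If only neighbors may merge, $K\ge3$ macrostates retain exactly $K/N$ of the irreversibility. Allowing all pairs to merge does not remove the difficulty.

\textbf{Result 4.} For infinitely many $N$, there are networks arbitrarily close to the uniformly driven ring, with all affinities equal to $\pm A$, on which the greedy procedure of Ref.~\cite{YLL} returns
\begin{equation}
\sigma[c]/\sigma\le K/\sqrt N
\label{eq:greedy}
\end{equation}
for every $K$ and every way of breaking ties, while $\sigma_3/\sigma$ is arbitrarily close to one.

The early mergers cost nothing, but they fold the ring into a dense network whose fluxes cancel under further merging. The construction behind Eq.~(\ref{eq:fine}), applied to the ring edges, retains $1-O(K^{-2})$ on the same networks.

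\emph{Discussion}---We have shown that the irreversibility guaranteed to survive coarse-graining is governed by the information available per edge. In disordered networks this statement is exact, and an explicit procedure reaches the limit. Since the new procedures can be run alongside greedy merging and the best output kept, their guarantees come at no cost in retained irreversibility.

The results also provide a baseline for interpreting data. In a sparse network, a few macrostates can carry substantial irreversibility even when the driving has no large-scale order. In a densely connected network, they generally cannot. Evidence for macroscopic organization therefore lies in compression beyond the disordered baseline, or in macrostates that have an independent physical meaning, such as the place fields found in Ref.~\cite{YLL}.

Several questions remain. Our macrostates need not be connected in state space, and we have treated local rather than non-Markovian irreversibility. We have not optimized the constants, the dependence on $L$, or the error $d^{-1/4}$, and the exact optimum in the window $K^2\sim E$ is open. Structured networks may also allow far more compression than the worst case. How far above these limits do living systems lie?

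\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{S1. Preliminaries}

We abbreviate the irreversibility of edge $e$ as $\sigma_e$. Any balanced flux network is the steady state of the rates $k_{ij}=NJ_{ij}$ with uniform probabilities, so we work with fluxes throughout.

\emph{The score}---Equation~(\ref{eq:g}) gives $g_{ij}(s)=g_{ji}(-s)$ and
\begin{equation}
g_{ij}'(s)=(1+e^s)(J_{ij}e^{-s}-J_{ji}),\qquad -g_{ij}''(s)=J_{ij}e^{-s}+J_{ji}e^{s}.
\label{eq:deriv}
\end{equation}
The maximum is therefore $g_{ij}(a_{ij})=\hat\sigma(J_{ij},J_{ji})\le At_{ij}$. Summing $g$ over the edges between two macrostates gives the score of their total fluxes, and internal edges contribute $g(0)=0$. This proves Eq.~(\ref{eq:var}). The maximizing $F$ is the table of macroscopic affinities, so we may take $|F_{\alpha\beta}|\le A$. With $B=1+e^A$,
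\begin{equation}
|g_{ij}'(s)|\le Bt_{ij},\qquad |g_{ij}(s)|\le ABt_{ij}\qquad(|s|\le A).
\label{eq:lip}
\end{equation}
Hence adding fluxes with affinities in $[-A,A]$ and total traffic $T'$ changes each $\sigma[c]$ by at most $ABT'$.

\emph{The function $S_\mu$}---Let $g_X$ be the score of the flux pair $X$. By linearity, $\avg{g_X(U)}$ is at most the average in Eq.~(\ref{eq:S}). Equality holds when $U$ is replaced by $\ln(\avg{X_+|U}/\avg{X_-|U})$, which cannot increase the information. Thus
\begin{equation}
S_\mu(R)=\sup\{\avg{g_X(U)}:\ I(X;U)\le R,\ |U|\le A\}.
\label{eq:S2}
\end{equation}
The score is linear in the channel from $X$ to $U$, and the information is convex in it. So $S_\mu$ is concave, nondecreasing, nonnegative, and continuous for $R>0$. For $\mu_i$, one may equivalently use channels whose input is a uniformly chosen neighbor $j$, with $I(j;U)\le R$. Indeed, averaging such a channel over neighbors with equal fluxes preserves its score and cannot increase its information.

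\emph{Counting}---Suppose the edges carry independent random variables $X_e$, and $c$ and $F$ are any functions of them with $|F_{\alpha\beta}|\le A$. Round each $F_{\alpha\beta}$ with $\alpha<\beta$ to a grid of $n$ points with spacing $\Delta=2A/(n-1)$, and extend antisymmetrically. Let $U_e$ be the rounded entry read along edge $e$. The vector $\mathbf U$ takes at most $K^Nn^{K^2/2}$ values. Independence and the chain rule give
\begin{equation}
\sum_eI(X_e;U_e)\le I(\mathbf X;\mathbf U)\le N\ln K+\tfrac12K^2\ln n.
\label{eq:count}
\end{equation}

\emph{Uniform driving}---Suppose every edge carries the same fluxes, with affinity $A$ in its own direction. Let $m_{\alpha\beta}$ edges join $\alpha$ and $\beta$, and let $D_{\alpha\beta}$ be the number directed from $\alpha$ to $\beta$ minus the number directed back. By convexity, the macroscopic affinity has magnitude $2\artanh[\tanh(A/2)|D_{\alpha\beta}|/m_{\alpha\beta}]\le A|D_{\alpha\beta}|/m_{\alpha\beta}$. Omitting pairs with no edges,
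\begin{equation}
\frac{\sigma[c]}{\sigma}\le\frac1E\sum_{\alpha<\beta}\frac{D_{\alpha\beta}^2}{m_{\alpha\beta}}.
\label{eq:chi}
\end{equation}

\section*{S2. Proof of Result 1}

The first term in Eq.~(\ref{eq:achieve}) is at most $\sigma\le AT$. By enlarging $C$, we may therefore assume that $d$ is large.

If color $r$ owns the edges to color $r'$, set $F_{(r,w),(r',w')}=Z_w(r')=-F_{(r',w'),(r,w)}$. Set $F=0$ between equal colors. By Eq.~(\ref{eq:var}), $\sigma[c]\ge\sum_iG_i$, where $G_i$ is the maximum found in step (iv). We bound $\avg{G_i}$ by comparison with a codeword selected by rejection sampling, a standard method of channel simulation~\cite{Harsha}.

\emph{Target}---Let $\delta=d^{-1/4}$ and $t_i=\sum_jt_{ij}$. Choose a nearly optimal channel for $S_{\mu_i}((1-\delta)R)$ and round its output to the grid. By Eq.~(\ref{eq:lip}) and concavity, the resulting channel $W(u|j)$ has $I(j;U)\le(1-\delta)R$ and
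\begin{equation}
\sum_{j,u}W(u|j)\,g_{ij}(u)\ge(1-\delta)\,d_iS_{\mu_i}(R)-B\Delta t_i .
\label{eq:target}
\end{equation}
Let $\nu$ be its output distribution. The neighbors of $i$ have distinct colors, so $i$ owns each of its edges independently with probability $1/2$. Given the owned set $O$, of size $k$, define the target distribution $\mathcal P(z)=\prod_{j\in O}W(z_j|j)$.

\emph{Codebook}---The entries of one codeword at the colors of $O$ have the distribution
\begin{equation}
\mathcal Q(z)=\binom{k+n-1}{n-1}^{-1}\frac{\prod_uk_u!}{k!}\ge(d+1)^{-n}\prod_{j\in O}\nu(z_j),
\end{equation}
where $k_u$ counts the entries equal to $u$. The equality is a Dirichlet integral. The inequality holds because a multinomial probability is at most one. Therefore
\begin{equation}
\ln\frac{\mathcal P(z)}{\mathcal Q(z)}\le n\ln(d+1)+\sum_{j\in O}\ln\frac{W(z_j|j)}{\nu(z_j)}.
\end{equation}
When $O$ is random and $z\sim\mathcal P$, the last sum consists of $d_i$ independent terms, each zero if its edge is not owned. Its mean is $d_iI(j;U)/2\le(1-\delta)\ln K$. Its variance is at most $nd$, because $(\ln W-\ln\nu)^2\le\ln^2W+\ln^2\nu$ and $y\ln^2y\le1$ on $[0,1]$.

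Put $\tau=(d+1)^nK^{1-\delta/2}$, and let $\theta_O$ be the $\mathcal P$-probability that $\mathcal P/\mathcal Q>\tau$. Chebyshev's inequality gives
\begin{equation}
\avg{\theta_O}\le\frac{4nd}{(\delta\ln K)^2}=\frac{16n}{\delta^2R^2d}=O(d^{-1/4}).
\end{equation}

\emph{Selection}---Scan the $M$ codewords in order. Accept $z$ with probability $\mathcal P(z)/[\tau\mathcal Q(z)]$ if this ratio is at most one, and otherwise reject it. Select the first accepted word, or the first word if none is accepted.

Each trial succeeds with probability $(1-\theta_O)/\tau$, and an accepted word follows $\mathcal P$ conditioned on $\mathcal P/\mathcal Q\le\tau$. The total variation distance between the selected word and $\mathcal P$ is thus at most
\begin{equation}
\theta_O+e^{-M(1-\theta_O)/\tau}\le2\theta_O+e^{-M/\tau},
\end{equation}
where we used convexity in $\theta_O$. Since $\ln(M/\tau)\ge R_0d^{3/4}/4-O(d^{1/4}\ln d)$, the mean distance $\zeta$ is $O(d^{-1/4})$.

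Every word scores at most $ABt_i$ in absolute value, and the best word scores at least as much as the selected one. Hence $\avg{G_i}$ is at least half the right side of Eq.~(\ref{eq:target}), minus $2\zeta ABt_i$. Summing with $\sum_it_i=2T$,
\begin{equation}
\avg{\sigma[c]}\ge\frac12\sum_id_iS_{\mu_i}(R)-(\delta A+B\Delta+4\zeta AB)\,T.
\end{equation}
Each of $\delta$, $\Delta$, and $\zeta$ is $O(d^{-1/4})$, which proves Eq.~(\ref{eq:achieve}).

\section*{S3. Proof of Result 2 and the near-equilibrium limit}

\emph{Balancing}---Fix a reference direction on each edge. The net currents $X_+-X_-$ are independent, with mean zero and some variance $v$. Let $\mathbf j^{\parallel}$ be the orthogonal projection of the current vector onto the space of gradients. That space has dimension below $N$, so $\avg{\|\mathbf j^\parallel\|^2}\le vN$.

On each edge, add fluxes with net current $-j_e^\parallel$ and affinity $\pm A$. The resulting network is balanced and has affinities in $[-A,A]$. The added traffic obeys
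\begin{equation}
\avg{T'}=\frac{\sum_e\avg{|j_e^\parallel|}}{\tanh(A/2)}\le\frac{\sqrt{EvN}}{\tanh(A/2)}=O(E/\sqrt d).
\end{equation}
By Eq.~(\ref{eq:lip}), this changes $\sigma$, every $\sigma[c]$, and $\frac12\sum_id_iS_{\mu_i}$ by at most $ABT'$. For the last quantity, use channels whose input is the neighbor index. We may therefore evaluate all three with the original independent fluxes. In particular, $\avg\sigma/E\to S_\mu(\infty)$.

\emph{Upper bound}---Apply Eq.~(\ref{eq:count}) to the optimal $c$ and $F$. Equations~(\ref{eq:lip}) and (\ref{eq:S2}) and concavity give
\begin{equation}
\frac{\avg{\sigma_K}}{E}\le\frac1E\sum_eS_\mu\big(I(X_e;U_e)\big)+B\Delta\frac{\avg T}{E}\le S_\mu\!\left(\frac{2\ln K}{d}+\frac{K^2\ln n}{2E}\right)+B\Delta\frac{\avg T}{E}.
\end{equation}
Take the limit at fixed $n$, and then let $n\to\infty$. This gives $\limsup\avg{\sigma_K}/E\le S_\mu(R)$.

\emph{Lower bound}---Given $\epsilon>0$, continuity and rounding provide a channel $W$ with finitely many outputs, information strictly below $R$, and score at least $S_\mu(R)-\epsilon$. Let $\nu$ be its output distribution. By the symmetry of $\mu$, each $\mu_i$ is the empirical distribution of $d$ independent samples $X_{ij}$ from $\mu$.

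The information of $W$ under $\mu_i$ is at most $d^{-1}\sum_jD_{\rm KL}(W(\cdot|X_{ij})\|\nu)$. This is an average of bounded independent terms with mean below $R$. By the law of large numbers, with probability tending to one, $W$ is admissible for $\mu_i$ and scores at least $S_\mu(R)-2\epsilon$. Since $S_{\mu_i}\ge0$ and $\avg T=O(E)$, Result 1 gives $\liminf\avg{\sigma[c]}/E\ge S_\mu(R)$ for the codebook CG. This proves Eq.~(\ref{eq:exact}).

\emph{Many macrostates}---Assign labels independently and uniformly. The two ends of an edge agree with probability $1/K$. If they differ, each adjacent edge has the same pair of labels with probability $1/K$, and each disjoint edge with probability $2/K^2$. An edge that is alone between two macrostates retains all of $\sigma_e$. For any network, then,
\begin{equation}
\sigma_K\ge(1-2d/K-2E/K^2)\,\sigma .
\end{equation}
A $d$-regular graph has $E\ge d^2/2$, so $K^2/E\to\infty$ implies $\sigma_K/\sigma\to1$.

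\emph{Near equilibrium}---With equal traffic, choose units in which $X_\pm=1\pm z$, where $|z|\le\tanh(A/2)$. Then $\hat\sigma=4z\artanh z$ lies between $4z^2$ and $4z^2/\kappa$. Conditional mean fluxes have the same form, with $z$ replaced by $\avg{z|U}$. Hence
\begin{equation}
4\,[\avg{z^2}-\mathcal D(R)]\le S_\mu(R)\le\frac4\kappa\,[\avg{z^2}-\mathcal D(R)],
\end{equation}
where $\mathcal D(R)$ is the least mean squared error in $z$ attainable with information $R$. The classical bounds~\cite{Shannon,Cover} are
\begin{equation}
\frac{e^{2h(z)}}{2\pi e}\,e^{-2R}\le\mathcal D(R)\le\avg{z^2}\,e^{-2R},
\label{eq:shannon}
\end{equation}
where $h$ is the differential entropy and the upper bound holds for any distribution. The upper bound gives $S_{\mu_i}(R)\ge\kappa(1-e^{-2R})S_{\mu_i}(\infty)$, and Eq.~(\ref{eq:neq}) follows from Result 1.

By weak Gaussian disorder we mean that $z$ is a centered Gaussian conditioned on $|z|\le\tanh(A/2)$, in the limit where $A\to0$ and the width divided by $A$ tends to zero. In this limit $\kappa\to1$ and the ratio of the two bounds in Eq.~(\ref{eq:shannon}) tends to one, which gives Eq.~(\ref{eq:gauss}). For binary units, $R=2\gamma\ln2$ and $K^2/E\sim2N^{2\gamma-1}/d$. The latter vanishes for $\gamma\le1/2$ and diverges for $\gamma>1/2$.

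\section*{S4. Proof of Result 3}

\emph{Lower bound in Eq.~(\ref{eq:coarse})}---We use two constructions, one for each term in $x$.

For the first, cover $[A_0,A]$ by at most $L$ intervals $[s,2s)$, and choose one whose edges carry at least $\sigma/L$. Let $m$ be the largest integer with $m\le d$ and $m+2^m\le K$. Either $m=d$, or $K\le m+2^{m+1}\le e^{2m}$. In both cases $m/d\ge\frac12\min\{1,\ln K/d\}$.

Independently give each state one of the marks $1,\dots,m$, with probability $1/(2d)$ each, and otherwise leave it unmarked. States with mark $r$ form macrostate $r$. An unmarked state $i$ is labeled by a string $u\in\{0,1\}^m$. We set $u_r=1$ exactly when $i$ has a unique neighbor $j$ with mark $r$ and that neighbor satisfies $a_{ij}\in[s,2s)$. Put $F_{ur}=-F_{ru}=su_r$, with all other entries zero.

Every edge then scores either zero or $g_{ij}(s)\ge(s/a_{ij})\sigma_e\ge\sigma_e/2$, by concavity. An edge with $a_{ij}\in[s,2s)$ receives the latter score with probability at least
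\begin{equation}
\Big(1-\frac m{2d}\Big)\frac m{2d}\Big(1-\frac1{2d}\Big)^{d-1}\ge\frac m{8d}.
\end{equation}
The mean retained fraction is at least $\min\{1,\ln K/d\}/(32L)$.

For the second construction, let $K'=\min\{K,\lceil\sqrt{Nd}\rceil\}\ge3$ and $\lambda=1/(4\sqrt{Nd})$. Independently give each state each of the labels $1,\dots,K'-1$ with probability $\lambda$, and otherwise the label $K'$. An edge receives two distinct labels below $K'$ with probability $(K'-1)(K'-2)\lambda^2\ge\frac29K'^2\lambda^2$. Given this event, some other edge receives the same pair with probability at most $2d\lambda+2E\lambda^2\le9/16$. The mean retained fraction is at least $\min\{1,K^2/(Nd)\}/165$.

The better of the two constructions retains at least $\min\{1,x\}/(330L)$.

\emph{Upper bound in Eq.~(\ref{eq:coarse})}---For $d<8$, the bound exceeds one. Otherwise, place $\lfloor N/2\rfloor$ vertices on a circle and join each to the $\lfloor d/8\rfloor$ nearest vertices on either side. Replace each vertex by two states, and each link by the four edges between the corresponding pairs, which form a 4-cycle. This network is connected, has degree at most $d$, and has $E\ge Nd/12$.

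Drive each 4-cycle in an independent random direction with fluxes $(e^A,1)$. The fluxes are balanced. Let $\mathbf w\in\{\pm1\}^E$ list the edge directions relative to a fixed reference. For any vector $\mathbf v$, the inequalities $\cosh y\le e^{y^2/2}$ and Cauchy--Schwarz on each cycle give $\avg{e^{\mathbf v\cdot\mathbf w}}\le e^{2\|\mathbf v\|^2}$.

The sum in Eq.~(\ref{eq:chi}) equals $\|\Pi_c\mathbf w\|^2$. Here $\Pi_c$ projects onto the span of the signed indicator vectors of the edge sets joining pairs of macrostates, so its rank is at most $K^2/2$. Introducing a standard Gaussian vector $\boldsymbol\xi$,
\begin{equation}
\avg{e^{\|\Pi_c\mathbf w\|^2/16}}=\avg{e^{\boldsymbol\xi\cdot\Pi_c\mathbf w/\sqrt8}}\le\avg{e^{\|\Pi_c\boldsymbol\xi\|^2/4}}\le2^{K^2/4}.
\end{equation}
Summing over at most $K^N$ CGs and using Jensen's inequality gives $\avg{\max_c\|\Pi_c\mathbf w\|^2}\le16(N\ln K+K^2)$. Some choice of directions therefore has $\sigma_K/\sigma\le192x$.

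\emph{Upper bound in Eq.~(\ref{eq:fine})}---Let $q\ge2$ be an integer and $\ell=\lfloor(q^2-1)/2\rfloor\ge q^2/4$. Round each nonzero $|a_{ij}|$ down to one of the levels $A_0(A/A_0)^{k/\ell}$, with $0\le k<\ell$, keeping its sign. Including zero, there are at most $q^2$ rounded values.

For an edge with affinity $a>0$ rounded to $s$, put $b=a-s$, so that $b/a\le\ln(a/s)\le L/\ell$. Then
\begin{equation}
\sigma_e-g_{ij}(s)=J_{ji}(e^b-1-b)+J_{ij}(e^{-b}-1+b)\le J_{ij}b^2,
\end{equation}
where we used $J_{ji}e^b\le J_{ij}$. Also $\sigma_e=J_{ij}(1-e^{-a})a\ge J_{ij}a^2/(1+A)$. A CG whose labels determine all rounded affinities thus loses a fraction of at most $16(1+A)L^2/q^4$.

To build one, color the states as in step (i). Read each rounded affinity from the lower color to the higher color, write it as two base-$q$ digits, and give the first digit to the lower endpoint and the second to the higher.

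To address these digits we use perfect hashing~\cite{Fredman}. Draw $H=\lceil e^d[1+d\ln(d^2+1)]\rceil$ random maps from colors to $\{1,\dots,d\}$. Each is injective on a given set of $d$ colors with probability $d!/d^d\ge e^{-d}$. By a union bound, with probability at least $1-1/e$, every such set has an injective map in the family. We redraw the family until every state has a map $f$ that is injective on its neighbors' colors.

The label of $i$ consists of its color, the index of $f$, and a list of $d$ digits, with the digit for edge $ij$ in position $f(r_j)$. Any two labels of different colors determine two digits and hence an entry of $F$. Unused digit pairs and equal colors give zero.

There are at most $(d^2+1)Hq^d\le(C_2q)^d$ labels, with $C_2$ universal. If $K^{1/d}\ge2C_2$, take $q=\lfloor K^{1/d}/C_2\rfloor\ge K^{1/d}/(2C_2)$. This proves the bound for every $N$ with $C_1=16(2C_2)^4$. For smaller $K$, the bound exceeds one.

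\emph{Lower bound in Eq.~(\ref{eq:fine})}---Take $d$-regular graphs without bridges and let $N\to\infty$. Circulant graphs containing a spanning cycle provide examples for every $d\ge2$. Seymour's theorem~\cite{Seymour} states that every bridgeless graph has an orientation and currents $j_e\in\{1,\dots,5\}$ that are conserved at every vertex.

Draw the affinities $a_e$ independently and uniformly from $[A_0,A]$. Give edge $e$ the backward flux $j_e/(e^{a_e}-1)$, and a forward flux larger by $j_e$. The network is balanced, and $\sigma\le5AE$. By Eq.~(\ref{eq:deriv}), $-g_e''\ge j_e/\sinh(a_e/2)\ge1/\sinh(A/2)$. If $F_e$ is the optimal table entry read along $e$, then
\begin{equation}
\sigma-\sigma_K\ge\frac{\sum_e(a_e-F_e)^2}{2\sinh(A/2)}.
\end{equation}
Round $F_e$ to $U_e$ as in Sec.~S1. The lower bound in Eq.~(\ref{eq:shannon}), Eq.~(\ref{eq:count}), and convexity give
\begin{equation}
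\frac1E\sum_e\avg{(a_e-U_e)^2}\ge\frac{(A-A_0)^2}{2\pi e}\,K^{-4/d}\,n^{-K^2/E}.
\end{equation}
Now use $(a_e-F_e)^2\ge\frac12(a_e-U_e)^2-\Delta^2$, let $N\to\infty$, and then let $n\to\infty$. This gives $\liminf\avg{\sigma-\sigma_K}/(5AE)\ge C_0K^{-4/d}$. Some realizations therefore lose at least this fraction in the limit.

\section*{S5. Proof of Result 4}

Let $p\equiv7\pmod{12}$ be prime. There are infinitely many such primes by Dirichlet's theorem, and $N=p(p-1)/2$ is divisible by three. The Paley tournament on $\mathbb Z_p$ has an arc $u\to v$ whenever $v-u$ is a nonzero square. Each vertex has $(p-1)/2$ incoming and $(p-1)/2$ outgoing arcs. Its antisymmetric sign matrix $Y$ satisfies $YY^{\mathsf T}=pI-\mathbf 1\mathbf 1^{\mathsf T}$~\cite{Paley}, so $\|Y\|=\sqrt p$.

The tournament has an Euler circuit $\pi(1),\dots,\pi(N)$, which uses every arc once. Take a ring of $N$ states with fluxes $(e^A,1)$ along $i\to i+1$, and call $\pi(i)$ the class of state $i$. For every pair with $\pi(i)\to\pi(j)$, add fluxes $(\eta e^A,\eta)$, where $\eta>0$. All classes have the same size, so the network is balanced. There is no flux within a class, and all edges between two given classes have the same affinity.

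Suppose each current macrostate lies within one class. Merging two macrostates of the same class costs nothing, because it only adds fluxes with equal ratios. Merging macrostates of different classes has a strictly positive cost, because it destroys the irreversible flux between them. Greedy merging therefore reaches the $p$ classes, however ties are broken. At that point, the network is the Paley tournament with equal fluxes on all $N$ arcs, and nothing has been lost.

Any later CG groups these classes into $K$ sets. Let $\Pi$ project onto the span of their indicator vectors. Equation~(\ref{eq:chi}) gives
\begin{equation}
\frac{\sigma[c]}{\sigma}\le\frac1N\sum_{\alpha<\beta}\frac{(\mathbf 1_\alpha^{\mathsf T}Y\mathbf 1_\beta)^2}{|\alpha||\beta|}=\frac{\|\Pi Y\Pi\|_{\rm F}^2}{2N}\le\frac{Kp}{2N}=\frac K{p-1}\le\frac K{\sqrt N},
\end{equation}
since $\Pi Y\Pi$ has rank at most $K$ and norm at most $\sqrt p$. For $K>p$, Eq.~(\ref{eq:greedy}) holds trivially.

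The added traffic is $O(\eta N^2)$, while the ring has irreversibility proportional to $N$. By Eq.~(\ref{eq:lip}), the added fluxes change every retained fraction by $O(\eta N)$. As $\eta\to0$, the labels $i\bmod3$ therefore retain a fraction tending to one. Likewise, the construction behind Eq.~(\ref{eq:fine}), applied to the ring edges with $d=2$ and $L=1$, retains $1-O(K^{-2})$.

\end{document}
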